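\documentclass[onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\bs}{\boldsymbol{\sigma}}

\begin{document}

\title{Inverse Ising inference down to the freezing limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that pseudolikelihood maximization with $l_2$ regularization reconstructs the $N$-spin Sherrington-Kirkpatrick model to any fixed mean-square accuracy from polynomially many samples down to temperatures of order $1/\ln N$. The best earlier guarantee stops at $1/\sqrt{\ln N}$. We also prove that $1/\ln N$ is the scale at which frozen spins defeat every method. At inverse temperature $\beta$, the number of samples per spin needed for mean-square error $\varepsilon$ is $\exp[4\beta\sqrt{\ln(1/\varepsilon)}+O(\beta)]$, crossing over to $\varepsilon^{-1}\exp[4\beta^2+O(\beta)]$ at high accuracy. Pseudolikelihood maximization attains both leading constants, and no estimator improves on them.
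\end{abstract}

\maketitle

{\it Introduction:}
Interactions between neurons, or between the residues of a protein, are commonly inferred by fitting a spin model to observed configurations~\cite{Schneidman,Weigt,NZB}. Strong interactions make this hard, since the spins then rarely fluctuate. The standard test case is the Sherrington-Kirkpatrick (SK) model~\cite{SK}, in which $N$ spins $\sigma_i=\pm1$ have the distribution
\begin{equation}
P_J(\bs)=\frac{1}{Z(J)}\exp\Big(\beta\sum_{i<j}J_{ij}\sigma_i\sigma_j\Big).
\label{model}
\end{equation}
Here $\beta=1/T$, there is no external field, and the $J_{ij}$ are independent Gaussians of mean zero and variance $1/N$. An estimate $J^*$ is computed from $B=\alpha N$ independent samples, and its squared reconstruction error is
\begin{equation}
\Delta^2=\frac{2}{N-1}\sum_{i<j}(J^*_{ij}-J_{ij})^2 .
\end{equation}
We write $\langle\cdot\rangle$ for averages over (\ref{model}) and $\E$ for averages over samples and couplings. The trivial guess $J^*=0$ has $\E\Delta^2=1$.

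Aurell and Ekeberg~\cite{AE} found in simulations that pseudolikelihood maximization (PLM) keeps $\Delta$ small inside the spin glass phase, at $T=0.5$, where mean-field inversion fails. This Letter takes up two questions raised by their finding: \textit{(i)} how many samples does PLM need as the temperature is lowered further, and \textit{(ii)} could another method, however slow, manage with fewer? With $L=\ln(1/\varepsilon)$, we prove that the smallest $\alpha$ at which $\E\Delta^2\le\varepsilon$ is
\begin{equation}
\alpha=e^{\Psi+O(\beta)},\qquad
\Psi=\begin{cases}4\beta\sqrt L, & L\le4\beta^2,\\ L+4\beta^2, & L\ge4\beta^2,\end{cases}
\label{main}
\end{equation}
both for regularized PLM and for the best of all estimators. The constant in $O(\beta)$ is absolute. The result holds for all $N$ above an absolute constant, all $1\le\beta\le\sqrt N$ and all $1/N\le\varepsilon\le1/100$. We also show that with $B$ polynomial in $N$, PLM reaches any fixed accuracy when $\beta=O(\ln N)$, whereas for $\ln N\ll\beta\ll\sqrt N$ no estimator asymptotically beats the trivial guess.

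{\it Sample size and temperature:}
Pseudolikelihood goes back to Besag~\cite{Besag}, and was analyzed for sparse graphs in~\cite{RWL}. For general Ising models, efficient methods are known whose sample size is exponential in $\max_i\sum_j\beta|J_{ij}|$~\cite{Vuffray,KM,Lokhov}, and such growth is unavoidable in the worst case~\cite{SW}. In the SK model this quantity is of order $\beta\sqrt N$, so those bounds do not explain the simulations. Replica calculations give learning curves at fixed $\alpha$ in the paramagnetic phase~\cite{Berg,BO}. The mean-square error of PLM has also been bounded rigorously under a modified log-Sobolev inequality, which is again a high-temperature condition~\cite{DKY}.

Gaitonde and Mossel~\cite{GM} recognized that it suffices to control the typical local fields, and obtained polynomial sample size for $\beta<1$. The closest result to ours is that of Chandrasekaran and Klivans~\cite{CK}. They recover every coupling to inverse-polynomial accuracy, also in random external fields, from $\mathrm{poly}(N)\exp[O(\beta^2+\beta\sqrt{\ln N})]$ samples. This is polynomial up to $\beta\sim\sqrt{\ln N}$. We follow~\cite{GM,CK} in making the local fields the central object. We know of no earlier lower bound for the SK ensemble that grows exponentially with $\beta$.

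{\it Pseudolikelihood maximization with $l_2$ regularization:}
Regard $J$ as a symmetric matrix with zero diagonal, and let $\phi_i=\sum_jJ_{ij}\sigma_j$ be the local fields. Fix a site $r$. Write $y=\sigma_r$, let $x$ be the vector of the other spins, and put $\theta=(\beta J_{rj})_{j\ne r}$. Given $x$, the spin $y$ has mean $\tanh(\theta\cdot x)$ and variance $\omega=\sech^2(\theta\cdot x)$. From the samples $(x_k,y_k)$ we compute
\begin{equation}
w^r=\arg\min_w\Big\{\sum_{k=1}^B\big[\ln\cosh(w\cdot x_k)-y_k\,w\cdot x_k\big]+\frac N2|w|^2\Big\},
\qquad J^*_{ij}=\frac{w^i_j+w^j_i}{2\beta}.
\label{plm}
\end{equation}
This is the symmetrized estimator of~\cite{AE} with a quadratic penalty, as considered in~\cite{Berg}. The penalty needs no tuning. The Hessian of the objective lies between $N$ and $N(B+1)$, so gradient descent solves (\ref{plm}) in time polynomial in $N$ and $B$.

From here on $N\ge4$ and $\beta\ge1$, and $C,c$ are positive absolute constants that may change from line to line. Equation (\ref{main}) will follow from two bounds. The first is that, for every $0\le K\le2\beta$, the estimator (\ref{plm}) satisfies
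\begin{equation}
\E\Delta^2\le C\,e^{K^2+CK}\,\alpha^{-K/(2\beta)}+Ce^{-cN}.
\label{upper}
\end{equation}
The second is that, for every $K\ge0$ and $\lambda\ge1$, any estimator satisfies
\begin{equation}
\E\Delta^2\ge\frac{e^{-(1+12/N)K^2-8K}}{\lambda+48\beta^2/N+16\beta^2\alpha\,e^{-4\beta K}}-\frac{2}{\lambda(N-1)} .
\label{lower}
\end{equation}
One picture lies behind both. Information on $J_{ij}$ comes from samples in which spins $i$ and $j$ are flipped together. If both feel a local field $K$, this happens with probability about $e^{-4\beta K}$, and a fraction of about $e^{-K^2}$ of the pairs is of this kind. The next three sections prove the bounds.

{\it Results for fixed couplings:}
In this section $J$ is any fixed coupling matrix, with operator norm $\|J\|$. For a suitable absolute constant $C_1$, put
\begin{equation}
\pi_{ij}=\exp\big(-C_1\beta-2\beta\langle|\phi_i|+|\phi_j|\rangle\big)\quad\text{if }\|J\|\le3,
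\end{equation}
and $\pi_{ij}=0$ otherwise. We show in three steps that PLM obeys
\begin{equation}
\E[\Delta^2\,|\,J]\le\frac{C}{N(N-1)}\sum_{i\ne j}\frac{1+NJ_{ij}^2}{1+\alpha\pi_{ij}} .
\label{fixed}
\end{equation}

\textit{(a) Curvature.} Let $\rho(s)=\ln\cosh s$. This function is even and convex, and
\begin{equation}
s^2e^{-2|s|}\le\tanh^2s\le2\rho(s)\le s^2,\qquad\rho(s)\le s\tanh s .
\label{rho}
\end{equation}
We claim that
\begin{equation}
\langle\omega\,\rho(d\cdot x)\rangle\ge\sum_{j\ne r}\pi_{rj}d_j^2\qquad\text{whenever }|d|\le6\beta .
\label{curv}
\end{equation}
We may assume $d\neq0$ and $\|J\|\le3$, so that $|\theta|\le3\beta$. We use the Hubbard-Stratonovich decomposition into product measures, as in~\cite{BB}. Let $M=\beta(J+4I)$, which is positive definite. Given $\bs$, draw a Gaussian vector $\eta$ with mean $M\bs$ and covariance $M$. The terms quadratic in $\bs$ cancel in the joint density. Given $\eta$, the spins are therefore independent, with variances $\sech^2\eta_j$. Moreover $\E|\eta_j|\le\beta\langle|\phi_j|\rangle+6\beta$.

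Condition on $\eta$, writing $\E_\eta$ for the conditional average, and take two independent copies $x,x'$. Put $Y=d\cdot(x-x')/2$, $\bar z=\E_\eta\,\theta\cdot x$, $U=\theta\cdot x-\bar z$ and $U'=\theta\cdot x'-\bar z$. Convexity gives $\rho(d\cdot x)+\rho(d\cdot x')\ge2\rho(Y)$. Since $\sech^2z\ge e^{-2|z|}$,
\begin{equation}
\E_\eta[\omega\rho(d\cdot x)]\ge\E_\eta[\min(\omega,\omega')\rho(Y)]
\ge\tfrac12e^{-2|\bar z|}\,\E_\eta\big[Y^2e^{-2|Y|-2|U|-2|U'|}\big].
\label{copies}
\end{equation}
The variables $Y,U,U'$ are linear forms, with coefficient vectors of norm at most $6\beta$, in the centered spins $\zeta_j$ of the two copies. These are independent, with $|\zeta_j|\le2$ and variance at most one. For $Y=a\cdot\zeta$ and any vector $b$, expanding the product gives
\[
\E_\eta[Y^2(b\cdot\zeta)^2]\le3\,\E_\eta Y^2\,\E_\eta(b\cdot\zeta)^2+\sum_ja_j^2b_j^2\,\E_\eta\zeta_j^4\le7|b|^2\,\E_\eta Y^2 .
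\]
Under the measure reweighted by $Y^2$, the mean of $|Y|+|U|+|U'|$ is thus at most $C\beta$. By Jensen's inequality, (\ref{copies}) is at least $e^{-2|\bar z|-C\beta}\E_\eta Y^2$, and $\E_\eta Y^2\ge\frac12\sum_jd_j^2e^{-2|\eta_j|}$. Now average over $\eta$, using Jensen's inequality again and $\E|\bar z|\le\beta\langle|\phi_r|\rangle$. This proves (\ref{curv}).

By (\ref{rho}) and (\ref{curv}), the matrix $F=\langle\omega xx^\top\rangle$ satisfies $F\succeq\mathrm{diag}(\pi_{rj})$. For $G=(NI+BF)^{-1}$ and every spin vector $x$, it follows that
\begin{equation}
\tr G\le\delta,\qquad x^\top Gx\le\delta,\qquad\text{where }\delta=\sum_{j\ne r}\frac1{N+B\pi_{rj}} .
\label{delta}
\end{equation}

\textit{(b) From samples to averages.} As in the analysis of linear ridge regression in~\cite{MR}, we avoid matrix concentration, which would cost a factor $\ln N$. Here we use a Lindeberg-type replacement. Fix a vector $g$. For a convex function $A\ge0$ with $A(0)=0$, define
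\[
V[A]=\max_d\big\{g\cdot d-\tfrac N2|d|^2-A(d)\big\}\ge0 .
\]
Let $\ell_1,\dots,\ell_B$ be independent copies of a random function $\ell$ of this kind that satisfies $|\nabla\ell|^2\le2N\ell$. Then
\begin{equation}
\E\,V\Big[\sum_k\ell_k\Big]^2\le V\Big[\frac B8\,\E\ell\Big]^2 .
\label{replace}
\end{equation}
To see this, let $d_0$ be the maximizer for $A$. The expression in braces is at most $V[A]-\frac N2|d-d_0|^2$, and $\ell(d)\ge\frac12\ell(d)\ge\frac12[\ell(d_0)+\nabla\ell(d_0)\cdot(d-d_0)]$. Hence
\[
V[A+\ell]\le V[A]-\frac{\ell(d_0)}2+\frac{|\nabla\ell(d_0)|^2}{8N}\le V[A]-\frac{\ell(d_0)}4 .
\]
Evaluating at $d_0$ also gives $V[A+\E\ell/8]\ge V[A]-\E\ell(d_0)/8$. Therefore
\[
\E V[A+\ell]^2\le V[A]^2-\tfrac14V[A]\,\E\ell(d_0)\le V[A+\E\ell/8]^2 ,
\]
and replacing the $\ell_k$ one at a time proves (\ref{replace}).

We apply this twice. First take $\ell=\omega(x\cdot d)^2/2$, and define
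\[
H=NI+\sum_k\omega_kx_kx_k^\top,\qquad q_k=x_k^\top H^{-1}x_k\le1,\qquad Q=\sum_k\omega_kq_k^2 .
\]
Let $H_k\preceq H$ be the matrix with sample $k$ left out. Since $F\preceq NI$, we have $NI+(B-1)F/8\succeq G^{-1}/8$, so (\ref{replace}) gives $\E(g^\top H_k^{-1}g)^2\le64(g^\top Gg)^2$. Choose for $g$ a coordinate vector, or $x_k$, which is independent of $H_k$. With (\ref{delta}),
\begin{equation}
\E\tr H^{-1}\le8\delta,\qquad\E Q\le64B\langle\omega(x^\top Gx)^2\rangle\le64\,\delta\tr(BFG)\le64N\delta .
\label{lev}
\end{equation}
Next take $g=-N\theta$ and $\ell=\omega\rho(x\cdot d)/11$, which is allowed by (\ref{rho}), and call the resulting value $V_*=V[\sum_k\ell_k]$. Because $V\ge0$, the maximizer on the right of (\ref{replace}) has $|d|\le2|\theta|$. We may thus insert (\ref{curv}), which is trivial for all $d$ when $\|J\|>3$, and obtain
\begin{equation}
\E V_*\le C\sum_{j\ne r}\frac{N^2\theta_j^2}{N+B\pi_{rj}} .
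\label{bias}
\end{equation}

\textit{(c) Comparison with a Newton step.} Comparing a logistic estimator with one Newton step is a standard device~\cite{Bach}. We carry it out in mean square, without requiring the step to be uniformly small. Until the last paragraph of this step, all averages are conditional on $x_1,\dots,x_B$. Let $z_k=\theta\cdot x_k$. The variables $\xi_k=y_k-\tanh z_k$ are independent and centered, with variance $\omega_k$ and $|\xi_k|\le2$. Define
\[
u=H^{-1}\sum_k\xi_kx_k,\qquad t_k=x_k\cdot u=\sum_la_{kl}\xi_l,\qquad a_{kl}=x_k^\top H^{-1}x_l .
\]
Then $\E|u|^2\le\tr H^{-1}$, $a_{kl}^2\le q_kq_l$, and $\E t_k^2=\sum_l\omega_la_{kl}^2\le q_k$.

Reweighting by $e^{\pm2t_k}$ keeps the $\xi_l$ independent and changes the probabilities of each by bounded factors. After reweighting, $\xi_l$ has mean $O(|a_{kl}|\omega_l)$ and variance $O(\omega_l)$, and the normalizing constant is $e^{O(q_k)}$. Hence $\E e^{2|t_k|}\le C$ and $\E[t_k^4e^{2|t_k|}]\le C(q_k^2+\sum_l\omega_la_{kl}^4)$. Since $a_{kl}^4\le a_{kl}^2(q_k^2+q_l^2)/2$, we have $\sum_{k,l}\omega_k\omega_la_{kl}^4\le Q$, and so
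\begin{equation}
\sum_k\omega_k\,\E\big[(t_k^4+q_k^2)e^{2|t_k|}\big]\le CQ .
\label{fourth}
\end{equation}

We now split $t_k$ into a bounded part and a remainder. Let $\chi(t)=t-\frac18\sin8t$, so that $|\chi(t)|\le4t^2$, $|\chi'(t)|\le32t^2$ and $|\chi''|\le8$. Put
\[
b_k=\tfrac18(\sin8t_k-\E\sin8t_k),\qquad
R=\sum_k\omega_k(t_k-b_k)x_k=\sum_k\omega_k[\chi(t_k)-\E\chi(t_k)]x_k .
\]
Flipping $y_l$ changes every $t_k$ by $-2y_la_{kl}$. By Taylor's formula it changes $R$ by
\[
R_l=-2y_l\tilde HH^{-1}x_l+R_l',\qquad \tilde H=\sum_k\omega_k\chi'(t_k)x_kx_k^\top,\qquad
|R_l'|\le16\sqrt N\sum_k\omega_ka_{kl}^2\le16\sqrt N q_l .
\]
The matrix with entries $\sqrt{\omega_k\omega_l}\,a_{kl}$ is $\preceq I$, which gives
\[
\sum_l\omega_l|\tilde HH^{-1}x_l|^2\le\tr(\tilde HH^{-1}\tilde H)\le N\sum_k\omega_k\chi'(t_k)^2 .
\]
The Efron-Stein inequality~\cite{BLM} bounds the variance of a function of independent variables by the sum of its expected variances in each single variable. With (\ref{fourth}) it yields
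\begin{equation}
\E|R|^2\le\sum_l\frac{\omega_l}4\,\E|R_l|^2\le CNQ .
\label{rem}
\end{equation}

For the bounded part we use the identity
\begin{equation}
\tanh(z+s)-\tanh z=\frac{\sech^2z\,\tanh s}{1+\tanh z\tanh s}.
\label{add}
\end{equation}
Since $|b_k|\le\frac14$, we can define $\tau_k$ by $\tanh\tau_k=b_k/(1-b_k\tanh z_k)$. Then $\tanh(z_k+\tau_k)=\tanh z_k+\omega_kb_k$, with $|\tau_k|\le\frac12$ and $|\tau_k-b_k|\le Cb_k^2$. The difference $\kappa_k=t_k-\tau_k$ therefore satisfies both $|\kappa_k|\le C(t_k^2+q_k)$ and $|\kappa_k|\le|t_k|+\frac12$.

Write $w^r=\theta+u+d$ and $s_k=x_k\cdot d$. Subtracting $Hu=\sum_k\xi_kx_k$ from the stationarity condition of (\ref{plm}) gives
\begin{equation}
\sum_k\Phi_k(s_k+\kappa_k)\,x_k+Nd=R-N\theta,\qquad
\Phi_k(s)=\tanh(z_k+\tau_k+s)-\tanh(z_k+\tau_k).
\label{stat}
\end{equation}
The function $\Phi_k(s)$ has the sign of $s$. The logarithm of $\sech^2$ is $2$-Lipschitz, so with (\ref{add}) we get $\omega_k|\tanh s|/(2e)\le|\Phi_k(s)|\le\omega_k|s|e^{1+2|s|}$. It follows that
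\begin{equation}
s\,\Phi_k(s+\kappa)\ge\tfrac1{11}\omega_k\rho(s)-C\omega_k\kappa^2e^{2|\kappa|}.
\label{mono}
\end{equation}
Indeed, if $|s|\ge2|\kappa|$, the left side is at least $\omega_k|s|\tanh(|s|/2)/(2e)\ge\omega_k\rho(s)/(4e)$. If $|s|<2|\kappa|$, then $\rho(s)\le2\kappa^2$, and the left side can be negative only when $|s|$ and $|s+\kappa|$ are both at most $|\kappa|$.

Take the scalar product of (\ref{stat}) with $d$. Using (\ref{mono}), the bound $R\cdot d\le N|d|^2/4+|R|^2/N$ and the definition of $V_*$, we find
\[
\frac N4|d|^2\le V_*+\frac{|R|^2}N+C\sum_k\omega_k\kappa_k^2e^{2|\kappa_k|}.
\]
By (\ref{fourth}) and (\ref{rem}), the last two terms have conditional mean at most $CQ$.

Averaging over the $x_k$ with (\ref{lev}) and (\ref{bias}), we conclude that
\[
\E|w^r-\theta|^2\le2\,\E|u|^2+2\,\E|d|^2\le C\sum_{j\ne r}\frac{1+N\beta^2J_{rj}^2}{N+B\pi_{rj}} .
\]
By convexity, $\beta^2(N-1)\Delta^2$ is at most the sum of $|w^r-\theta|^2$ over the sites $r$. Since $\beta\ge1$, this proves (\ref{fixed}).

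{\it Results for random couplings:}
To average (\ref{fixed}) we need the tails of the local fields, uniformly in temperature. Draw $J$, then draw $\bs$ from $P_J$, and apply the gauge transformation $J_{ij}\to J_{ij}\sigma_i\sigma_j$ familiar from spin glass theory~\cite{Nishimori}. The Gaussian density $\gamma(J)$ and $Z(J)$ are gauge invariant. The transformed couplings, viewed as a vector indexed by the pairs $i<j$, therefore have density
\begin{equation}
\nu(J)=2^N\gamma(J)P_J(\mathbf 1)\ \propto\ \exp\Big(-\frac N2\sum_{i<j}J_{ij}^2+\beta\sum_{i<j}J_{ij}-\ln Z(J)\Big),
\label{nu}
\end{equation}
where $\mathbf 1$ is the all-plus configuration. Two properties of $\nu$ hold at every $\beta$:
\begin{equation}
|\E_\nu J_{ij}|\le\frac2N,\qquad\ln\E_\nu e^{a\cdot J}\le\E_\nu\,a\cdot J+\frac{|a|^2}{2N}\quad\text{for every vector }a .
\label{nuprop}
\end{equation}

For the first, permutation symmetry gives $\binom N2\E_\nu J_{12}=\E\langle\sum_{i<j}J_{ij}\sigma_i\sigma_j\rangle$. In absolute value this is at most the expected maximum of $2^N$ centered Gaussians of variance $(N-1)/2$, hence at most $\sqrt{N(N-1)\ln2}\le N-1$. For the second we use the Brascamp-Lieb inequality~\cite{BL}: if minus the logarithm of a density has Hessian $\succeq NI$, then $a\cdot J$ has variance at most $|a|^2/N$. Since $\ln Z$ is convex, this applies to $\nu$ reweighted by $e^{s\,a\cdot J}$ for every $s$. That variance is the second derivative of $\ln\E_\nu e^{s\,a\cdot J}$, and two integrations in $s$ give the claim.

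The gauge transformation turns $|\phi_i|$ into $|S_i|$, where $S_i=\sum_jJ_{ij}$. By Jensen's inequality, $1+s^2\le e^s+e^{-s}$ and (\ref{nuprop}),
\begin{equation}
\E\big[(1+NJ_{12}^2)\,e^{K\langle|\phi_1|+|\phi_2|\rangle}\big]
\le\sum_{\pm,\pm,\pm}\E_\nu\,e^{\pm\sqrt NJ_{12}\pm KS_1\pm KS_2}\le8\,e^{K^2+5K+3/2}.
\label{mgf}
\end{equation}
In the last step, each exponent has mean at most $1+4K$, and its coefficient vector has $|a|^2/N\le2K^2(N-2)/N+(1+2K/\sqrt N)^2\le2K^2+2K+1$.

For $0\le K\le2\beta$ we have $1/(1+\alpha\pi_{12})\le(\alpha\pi_{12})^{-K/(2\beta)}$. By (\ref{mgf}), the event $\|J\|\le3$ thus contributes at most the first term of (\ref{upper}) to the average of (\ref{fixed}). The event $\|J\|>3$ has probability at most $Ce^{-cN}$~\cite{DS}, and contributes at most the second term by the Cauchy-Schwarz inequality. This proves (\ref{upper}).

{\it Results for arbitrary estimators:}
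Give the estimator one extra sample, which can only lower the optimal error, and use that sample to fix the gauge. The problem becomes that of estimating $J$, drawn from $\nu$, from $B$ samples of $P_J$. Let $m=\frac1N\sum_i\sigma_i$. Set $n_i=1$ if $\sigma_i$ is opposite to the sign of $m$ (taken as $+$ when $m=0$), and $n_i=0$ otherwise. Then $p_{ij}(J)=\langle n_in_j\rangle$ is the probability that $i$ and $j$ are flipped together.

\textit{(a) Frozen pairs are frequent.} We claim that, for all numbers $a,b>0$ and $K\ge0$,
\begin{equation}
\E_\nu\frac1{a+b\,p_{12}}\ge\frac{e^{-(1+12/N)K^2-8K}}{a+b\,e^{-4\beta K}} .
\label{frozen}
\end{equation}
Shift the couplings by $D_{ij}=\frac KN(1_{i\le2}+1_{j\le2}+\frac4N)$. Direct summation gives $\sum_{i<j}D_{ij}\le4K$ and $\frac N2\sum_{i<j}D_{ij}^2\le(1+12/N)K^2$. The shift raises the energy of $\bs$, relative to that of $\mathbf 1$, by
\[
W=\sum_{i<j}D_{ij}(1-\sigma_i\sigma_j)=K(1-\sigma_1m)+K(1-\sigma_2m)+2K(1-m^2)\ge0 .
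\]
If $n_1n_2=1$, then $W=2K(2+|m|-m^2)\ge4K$. The weak uniform part of $D$ is what makes this hold for every $m$, so that the two spins cannot flip more cheaply in a distant valley.

With $\langle\cdot\rangle$ referring to the unshifted couplings, $P_{J+D}(\bs)=P_J(\bs)e^{-\beta W}/\langle e^{-\beta W}\rangle$. The substitution $J\to J+D$ in (\ref{nu}) therefore gives
\[
\E_\nu\frac1{a+b\,p_{12}}
=\E_\nu\,\frac{\exp\big(-N\sum_{i<j}D_{ij}J_{ij}-\frac N2\sum_{i<j}D_{ij}^2\big)}{a\langle e^{-\beta W}\rangle+b\langle n_1n_2e^{-\beta W}\rangle}.
\]
The denominator is at most $a+be^{-4\beta K}$. Jensen's inequality and (\ref{nuprop}), applied to the numerator, prove (\ref{frozen}).

\textit{(b) Frozen pairs carry little information.} We use a conditional form of the van Trees argument~\cite{GL}. A bar denotes the average over the posterior distribution of $J$ given the data. Write the posterior density as $e^{-\mathcal U(J)}$. Then $\nabla^2\mathcal U=NI+(B+1)\beta^2\Gamma$, where $\Gamma$ is the covariance matrix of the products $\sigma_i\sigma_j$ under $P_J$. Integration by parts gives
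\[
\overline{(J-\bar J)\,\nabla\mathcal U^\top}=I,\qquad
\overline{\nabla\mathcal U\,\nabla\mathcal U^\top}=\overline{\nabla^2\mathcal U}.
\]
By the Cauchy-Schwarz inequality the posterior covariance is $\succeq(\overline{\nabla^2\mathcal U})^{-1}$. For $\lambda\ge1$, every estimator thus has
\[
\overline{\textstyle\sum_{i<j}(J^*_{ij}-J_{ij})^2}\ge\tr A_1^{-1},\qquad A_1=\lambda NI+(B+1)\beta^2\bar\Gamma .
\]

Now $\sigma_i\sigma_j=1-2n_i-2n_j+4n_in_j$. If a direction $v$ in coupling space satisfies the $N$ constraints $\sum_{j\ne i}v_{ij}=0$, then $\sum_{i<j}v_{ij}\sigma_i\sigma_j=4\sum_{i<j}v_{ij}n_in_j$. On this subspace the quadratic form of $A_1$ is therefore at most that of
\[
A_2=\lambda NI+16(B+1)\beta^2\bar\Lambda,\qquad\Lambda_{ij,kl}=\langle n_in_jn_kn_l\rangle .
\]
By the min-max principle, the $k$th smallest eigenvalue of $A_1$ is at most the $(k+N)$th smallest of $A_2$. All eigenvalues are at least $\lambda N$, so $\tr A_1^{-1}\ge\tr A_2^{-1}-1/\lambda$. Each diagonal entry of $A_2^{-1}$ is at least the reciprocal of the corresponding entry of $A_2$. Averaging over the data and using permutation symmetry,
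\begin{equation}
\E\Delta^2\ge\E\frac{N}{a+bB\,\bar p_{12}}-\frac2{\lambda(N-1)},\qquad b=16\beta^2,\quad a=\lambda N+b .
\label{cr}
\end{equation}

\textit{(c) Removing the posterior average.} Let $B_{12}$ be the number of samples with $n_1n_2=1$, and put $X=a+2b+bB_{12}$. Since $X$ is a function of the data, and $1/s\ge2/X-s/X^2$ for $s>0$,
\[
\E\frac1{a+bB\,\bar p_{12}}\ge\E\Big[\frac2X-\frac{a+bB\,p_{12}}{X^2}\Big].
\]
Given $J$, the count $B_{12}$ is binomial with parameters $B$ and $p_{12}$. For any $f$ we have $\E[B_{12}f(B_{12}-1)|J]=Bp_{12}\,\E[f(B_{12}')|J]$, where $B'_{12}$ counts only $B-1$ of the samples. If $f$ is decreasing, this is at least $Bp_{12}\,\E[f(B_{12})|J]$. Consequently
\[
\E\frac{bB\,p_{12}}{X^2}\le\E\frac{X-a-2b}{(X-b)^2}\le\E\frac{X-a}{X^2},
\]
where the last step uses $(X-a)(X-b)^2\ge(X-a-2b)X^2$. Together with Jensen's inequality, this gives
\[
\E\frac1{a+bB\,\bar p_{12}}\ge\E\frac1X\ge\E_\nu\frac1{\lambda N+48\beta^2+16\beta^2B\,p_{12}} .
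\]
Inserting (\ref{frozen}) and returning to (\ref{cr}) proves (\ref{lower}).

{\it Results for the number of samples:}
We now derive (\ref{main}). Put $K_0=\min(\sqrt L,2\beta)$, which is at least $2$ for $\varepsilon\le1/100$. In both regimes,
\[
\Psi=4\beta K_0+L-K_0^2,\qquad K_0^2-\frac{K_0\Psi}{2\beta}=-L .
\]
Take $K=K_0$ in (\ref{upper}). If $\ln\alpha\ge\Psi+C_2\beta$, the first term is at most $C\varepsilon\,e^{-(C_2/2-C)K_0}$, which is below $\varepsilon/2$ for a large absolute constant $C_2$. So PLM reaches $\E\Delta^2\le\varepsilon$. This half of (\ref{main}) holds for all $\beta\ge1$ and all $Ce^{-cN}\le\varepsilon\le1/100$.

For the other half, let $\beta\le\sqrt N$ and $\varepsilon\ge1/N$. Suppose first that $K_0\ge4$, and take $K=K_0-4$ and $\lambda=e^{L-K_0^2}$ in (\ref{lower}). If $\ln\alpha\le\Psi-16\beta-\ln(16\beta^2)$, the first denominator is at most $50\lambda$. We have $K^2+8K=K_0^2-16$ and $12K^2/N\le12(\ln N)/N\le5$, so the numerator is at least $e^{11-K_0^2}$. Also $2/(N-1)\le4\varepsilon\le4e^{-K_0^2}$. Hence $\E\Delta^2\ge(e^{11}/50-4)\,\varepsilon>\varepsilon$ for every estimator.

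If instead $K_0<4$, then $\Psi\le L+16\beta$. Take $K=0$ and $\lambda=1/(100\varepsilon)$. For $\ln\alpha\le L-\ln(1600\beta^2)$ and $N>201$, (\ref{lower}) gives $\E\Delta^2\ge[\frac1{50}-\frac2{N-1}]/\lambda>\varepsilon$. This completes the proof of (\ref{main}).

At fixed $\varepsilon$, PLM therefore needs $B=Ne^{O(\beta)}$ samples, which is polynomial for $\beta=O(\ln N)$. Conversely, let $B$ be polynomial in $N$ and $\ln N\ll\beta\ll\sqrt N$. Take $\lambda=1$ and $K=\ln[\beta^3(1+\alpha)]/(4\beta)$, which tends to zero. Then (\ref{lower}) gives $\E\Delta^2\ge1-o(1)$ for every estimator, as claimed in the introduction.

{\it Discussion:}
PLM remains accurate far below the spin glass transition, and it matches the best possible sample size up to a factor $e^{O(\beta)}$ that does not depend on $N$ or $\varepsilon$. What finally stops it is the freezing of spins, which Aurell and Ekeberg identified as the apparent cause of failed runs in strong external fields~\cite{AE}. Freezing also changes the shape of the learning curve. Read in reverse, (\ref{main}) says that the optimal error first falls only as $\exp[-(T\ln\alpha+O(1))^2/16]$. The law $\Delta\sim B^{-1/2}$ observed in~\cite{AE} takes over when $\ln\alpha=8\beta^2+O(\beta)$.

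The bounds also cover recovery of every single coupling. Since $\max_{i<j}|J^*_{ij}-J_{ij}|^2\le N\Delta^2$ and $\Psi\le L+4\beta\min(\beta,\sqrt L)$, Markov's inequality gives inverse-polynomial accuracy and failure probability from $\mathrm{poly}(N)\exp[O(\min(\beta^2,\beta\sqrt{\ln N}))]$ samples. In zero field, the sum in the exponent of~\cite{CK} is thus replaced by a minimum. By (\ref{main}), a mean-square error $N^{-a}$ with fixed $0<a\le1$ requires superpolynomially many samples for $\sqrt{\ln N}\ll\beta\le\sqrt N$. The extended range $\beta=O(\ln N)$ at fixed accuracy therefore cannot carry over to that precision.

The bound (\ref{fixed}) does not require Gaussian couplings. If $\|J\|\le3$, then $\sum_i\phi_i^2\le9N$, so at most a fraction $9/K^2$ of the sites have $\langle|\phi_i|\rangle>K$. If in addition the mean of $N^2J_{ij}^4$ over pairs is bounded, (\ref{fixed}) and the Cauchy-Schwarz inequality give $\E[\Delta^2|J]=O(1/K+e^{(4K+C_1)\beta}/\alpha)$. Both conditions hold with probability tending to one in the diluted SK model of~\cite{AE} at any fixed dilution, so PLM works up to $\beta=O(\ln N)$ there too.

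The sharp constants are proved for the fully connected model in zero field, and for the error averaged over the disorder. Part of that average may come from rare realizations of $J$. The learning curve of a typical realization, and the coefficient of the $O(\beta)$ term in (\ref{main}), remain open.

\begin{thebibliography}{99}
\bibitem{Schneidman} E. Schneidman, M. J. Berry, R. Segev, and W. Bialek, Nature \textbf{440}, 1007 (2006).
\bibitem{Weigt} M. Weigt, R. A. White, H. Szurmant, J. A. Hoch, and T. Hwa, PNAS \textbf{106}, 67 (2009).
\bibitem{NZB} H. C. Nguyen, R. Zecchina, and J. Berg, Adv. Phys. \textbf{66}, 197 (2017).
\bibitem{SK} D. Sherrington and S. Kirkpatrick, Phys. Rev. Lett. \textbf{35}, 1792 (1975).
\bibitem{AE} E. Aurell and M. Ekeberg, Phys. Rev. Lett. \textbf{108}, 090201 (2012), arXiv:1107.3536.
\bibitem{Besag} J. Besag, The Statistician \textbf{24}, 179 (1975).
\bibitem{RWL} P. Ravikumar, M. J. Wainwright, and J. D. Lafferty, Ann. Statist. \textbf{38}, 1287 (2010).
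\bibitem{Vuffray} M. Vuffray, S. Misra, A. Y. Lokhov, and M. Chertkov, NIPS \textbf{29} (2016), arXiv:1605.07252.
\bibitem{KM} A. R. Klivans and R. Meka, in Proc. 58th IEEE FOCS (2017).
\bibitem{Lokhov} A. Y. Lokhov, M. Vuffray, S. Misra, and M. Chertkov, Sci. Adv. \textbf{4}, e1700791 (2018).
\bibitem{SW} N. P. Santhanam and M. J. Wainwright, IEEE Trans. Inf. Theory \textbf{58}, 4117 (2012).
\bibitem{Berg} J. Berg, J. Stat. Mech. (2017), arXiv:1611.04281.
\bibitem{BO} L. Bachschmid-Romano and M. Opper, J. Stat. Mech. (2017), arXiv:1705.05403.
\bibitem{DKY} C. Daskalakis, V. Kandiros, and R. Yao, arXiv:2511.21008.
\bibitem{GM} J. Gaitonde and E. Mossel, arXiv:2311.09197.
\bibitem{CK} G. Chandrasekaran and A. R. Klivans, arXiv:2411.11174.
\bibitem{BB} R. Bauerschmidt and T. Bodineau, J. Funct. Anal. \textbf{276}, 2582 (2019).
\bibitem{MR} J. Mourtada and L. Rosasco, arXiv:2203.08564.
\bibitem{Bach} F. Bach, Electron. J. Statist. \textbf{4}, 384 (2010).
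\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \textit{Concentration Inequalities} (Oxford University Press, 2013), Theorem 3.1.
\bibitem{Nishimori} H. Nishimori, Prog. Theor. Phys. \textbf{66}, 1169 (1981).
\bibitem{BL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. \textbf{22}, 366 (1976), Theorem 4.1.
\bibitem{DS} K. R. Davidson and S. J. Szarek, in \textit{Handbook of the Geometry of Banach Spaces}, Vol. 1 (North-Holland, 2001), p. 317.
\bibitem{GL} R. D. Gill and B. Y. Levit, Bernoulli \textbf{1}, 59 (1995).
\end{thebibliography}

\end{document}
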